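\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\uspec}{$\mu$spec}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Prog}{\mathcal{P}}
\newcommand{\Ops}{\mathbb{O}}
\newcommand{\Stages}{\mathsf{Stages}}
\newcommand{\st}{\mathsf{st}}
\newcommand{\hb}{\mathsf{hb}}
\newcommand{\ax}{\mathsf{ax}}
\newcommand{\fetch}{\mathsf{fetch}}
\newcommand{\sched}{\mathsf{sched}}
\newcommand{\drop}{\mathsf{drop}}
\newcommand{\traces}{\mathsf{traces}}
\newcommand{\qf}{q_{\mathsf{final}}}

\title{From Axiomatic to Operational Models:\\
A Short Proof by Guessing Violations}
\author{Claude}
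\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An axiomatic model says which complete executions of a system are legal,
while an operational model generates executions step by step. Godbole,
Manerkar and Seshia proved that universal, refinable, extensible axioms in
the \uspec{} language can be converted into a finite-state operational model
that is sound, and complete for executions with bounded reordering. Their
proof bounds the number of past instructions that can still take part in a
violation.

In this paper, we give a much shorter proof that needs no such bound. A
nondeterministic automaton guesses one violating tuple of instructions and
follows it through a buffer. The subset construction then yields the control
of the operational model. The proof is self-contained and establishes more:
it uses neither extensibility nor a limit on the skew between cores. One
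further induction removes the restriction to universal axioms.
\end{abstract}

\section{Introduction}

The ordering guarantees of a processor are conveniently written as
\emph{axioms} over its executions. Model checking procedures such as
IC3~\cite{bradley}, however, expect an \emph{operational} model, with states
and transitions. An automatic conversion lets a designer write the first kind
of model and verify with the second.

Godbole, Manerkar and Seshia~\cite{gms} studied this conversion for
\uspec{}~\cite{coatcheck}, a first-order language for microarchitectural
orderings. A finite-state machine cannot generate arbitrarily deep
reorderings, so they fix a reordering bound $t$. Their main
result~\cite[Thm.~2]{gms} is that every universal, refinable and extensible
semantics can be converted into a finite-state, bounded-history model that is
sound and $t$-complete.\footnote{Statement numbers in~\cite{gms} refer to the
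arXiv version, which contains the proofs.}

Their construction runs one automaton for each tuple of instructions, and
most of their proof shows that only boundedly many of these automata matter
at any time. This takes a language-theoretic characterization of
extensibility, an analysis of chains of overlapping instruction lifetimes,
bounds on active instructions and active automata~\cite[Lemmas~5--8]{gms},
and a scheme for recycling both. We know of no other proof. The proof given
here needs none of these steps.

Our contributions are the following:
\begin{itemize}
\item We derive the conversion theorem from two elementary lemmas and the
subset construction (Thm.~\ref{thm:main}). We obtain the same history bound,
do not assume extensibility, and describe the generated traces exactly.
\item We extend the theorem to axioms with arbitrary quantifiers
(Thm.~\ref{thm:all}), which~\cite{gms} handles only for programs of bounded
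size.
\item We show that if extensibility is assumed, the model can also be made
free of dead ends (Cor.~\ref{cor:nonblock}).
\end{itemize}

\textbf{Outline.}
\S\ref{sec:uspec}--\S\ref{sec:problem} recall the definitions of~\cite{gms}.
\S\ref{sec:schedules} encodes executions as words over a finite alphabet, and
\S\ref{sec:convert} gives the conversion. These two sections and their proofs
in Appendices~A--C are the whole argument for the main theorem.
\S\ref{sec:ext} presents the two extensions, \S\ref{sec:related} discusses
earlier work, and \S\ref{sec:conclusion} concludes.

\textbf{Challenges.}
An axiom may relate instructions that are arbitrarily far apart, and the
number of tuples to be checked grows with the program. But the machine never
needs to know \emph{which} tuple violates an axiom. The progress of one tuple
has a description of bounded size that mentions no instruction labels, and
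tuples with the same description behave alike from then on. It is therefore
enough to store the \emph{set} of descriptions that occur.

\section{\uspec{} Axioms and Their Semantics}
\label{sec:uspec}

\subsection{Programs}
Fix cores $[n]=\{1,\dots,n\}$, a finite set $\Ops$ of operations, and a
finite nonempty set $\Stages$. A \emph{program} $\Prog$ gives each core $c$ a
word $\mathcal{I}_c\in\Ops^*$. Its \emph{instructions} are the triples
$i=(c,m,\mathcal{I}_c[m])$ with $0\le m<|\mathcal{I}_c|$, and $\lambda(i)=m$
is the \emph{label} of $i$. The \emph{reference order} $i<_r i'$ holds when
$i$ and $i'$ share a core and $\lambda(i)<\lambda(i')$. The \emph{events} of
$\Prog$ are the pairs $i.\st$ of an instruction and a stage.

\subsection{Axioms}
An \emph{axiom} is a sentence
$\mathsf{Q}_1x_1\cdots\mathsf{Q}_kx_k\,\phi$, where $k\ge1$, each
$\mathsf{Q}_j$ is $\forall$ or $\exists$, and $\phi$ is a Boolean combination
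of atoms
\[
x_a<_r x_b,\qquad \mathsf{P}(x_a,x_b,\dots),\qquad \hb(x_a.\st,\,x_b.\st').
\]
A \emph{semantics} $\A$ is a finite set of axioms, together with a relation
over $\Ops$ for each predicate $\mathsf{P}$. It is \emph{universal} if all
its quantifiers are $\forall$.

\subsection{Validity}
Axioms are evaluated on directed acyclic graphs whose nodes are the events of
$\Prog$. A predicate is applied to the operations of its arguments, and
$\hb(e,e')$ holds if there is a nonempty path from $e$ to $e'$. As
in~\cite{gms}, a quantifier ranges over the instructions not already assigned
to a variable, so assignments are injective. A graph is \emph{valid} if it
satisfies every axiom of $\A$.

By an \emph{execution} of $\Prog$ we mean a sequence $\sigma$ that lists each
event of $\Prog$ exactly once. We regard it as a path graph, so $\hb$ is the
order of the sequence. It is a \emph{linearization} of a graph $G$ if every
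edge of $G$ points forward in $\sigma$.

\section{The Operational Model}
\label{sec:model}

A finite-state \emph{operational model} $\M$ with history $h\in\mathbb{N}$
has a finite set of control states, including an initial state and an
absorbing final state $\qf$. For each core $c$, a configuration also holds
the sequence $V(c)$ of unread instructions and a \emph{history} $U(c)$ of at
most $h$ instructions. Initially $U(c)$ is empty and $V(c)$ contains all
instructions of core $c$ in reference order.

A transition may test the first instruction of each $V(c)$, or test that
$V(c)$ is empty. It updates the control state and performs one action:
\begin{itemize}
\item $\mathsf{right}(c)$ moves the first instruction of $V(c)$ to the end of
$U(c)$;
\item $\sched(c,p,\st)$ emits $i.\st$, where $i$ is the $p$-th instruction of
$U(c)$;
\item $\drop(c,p)$ deletes the $p$-th instruction of $U(c)$;
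\item $\mathsf{stay}$ does nothing.
\end{itemize}
A run is \emph{accepting} if it ends in $\qf$. We write $\traces_\M(\Prog)$
for the set of event sequences emitted by accepting runs on $\Prog$.

\section{Soundness and Bounded Completeness}
\label{sec:problem}

Fix an integer $t\ge1$.

\begin{definition}[$t$-windowed executions]
An execution is \emph{$t$-windowed} if $\lambda(i')-\lambda(i)<t$ whenever
$i$ and $i'$ share a core and some event of $i'$ precedes some event of $i$.
\end{definition}

This is the first of the two conditions that define \emph{$t$-reordering
bounded} executions~\cite[Def.~6]{gms}. The second limits the skew between
cores.\footnote{Give each instruction $i$ the interval from its first event
to the last event of any instruction $\le_r i$. The condition is that if the
intervals of two instructions on one core both meet the interval of some
instruction, then their labels differ by less than $t$.} We use only the fact
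that $t$-reordering bounded executions are $t$-windowed.

\begin{definition}[Refinability]
$\A$ is \emph{refinable} if every linearization of a valid graph is valid.
\end{definition}

\begin{definition}[Extensibility]
$\A$ is \emph{extensible} if each of its axioms has the following property.
Cut a program, core by core, into a prefix and a remainder. If graphs $G'$
and $G''$ of the two parts satisfy the axiom, then so does the graph that
places all of $G'$ before all of $G''$.
\end{definition}

\begin{definition}[Soundness, $t$-completeness]
$\M$ is \emph{sound} if, for every $\Prog$, each member of
$\traces_\M(\Prog)$ is a linearization of a valid graph of $\Prog$. It is
\emph{$t$-complete} if, for every $\Prog$, each $t$-reordering bounded
linearization of a valid graph of $\Prog$ lies in $\traces_\M(\Prog)$.
\end{definition}

\noindent\textbf{Formal Problem Statement.}
Given $\A$ and $t$, construct a finite-state, bounded-history model that is
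sound and $t$-complete. Theorem~2 of~\cite{gms} says that this can be done
when $\A$ is universal, refinable and extensible.

\section{Encoding Bounded Reorderings as Schedules}
\label{sec:schedules}

Events carry unbounded labels, so a finite automaton cannot read them. We let
it read the actions that produce them instead. Let $\Sigma$ be the finite
alphabet of letters
\[
\fetch(c,o),\qquad \sched(c,p,\st),\qquad \drop(c,1),
\]
where $c\in[n]$, $o\in\Ops$, $p\in[t]$ and $\st\in\Stages$.

\begin{definition}[Buffer automaton]
A state of the automaton $\B$ holds, for each core $c$, a list of at most $t$
\emph{entries}. Each entry is a subset of $\Stages$, the stages still
pending. The moves are:
\begin{itemize}
\item $\fetch(c,o)$ appends the entry $\Stages$ to list $c$, provided that
the list has fewer than $t$ entries;
\item $\sched(c,p,\st)$ removes $\st$ from the $p$-th entry of list $c$,
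provided that this entry exists and contains $\st$;
\item $\drop(c,1)$ deletes the first entry of list $c$, provided that this
entry exists and is empty.
\end{itemize}
Initially no list has entries. A \emph{schedule} is a word that leads $\B$
from the initial state back to it.
\end{definition}

A schedule $w$ determines a program $\Prog_w$, with one instruction on core
$c$ for each occurrence of a letter $\fetch(c,o)$, in order and with
operation $o$. We say that this instruction \emph{owns} the entry created by
the letter. A letter $\sched(c,p,\st)$ \emph{emits} the event $i.\st$, where
$i$ owns the $p$-th entry of list $c$ at that moment. Let $\sigma_w$ be the
sequence of emitted events.

\begin{example}
\label{ex:run}
Take one core, whose name we omit, with $t=2$ and $\Stages=\{S,T\}$. The
schedule
\begin{align*}
w={}&\fetch(o)\ \fetch(o')\ \sched(2,S)\ \sched(1,S)\\
&\sched(1,T)\ \drop(1)\ \sched(1,T)\ \drop(1)
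\end{align*}
fetches instructions $i_0,i_1$ and has
$\sigma_w=i_1.S\ \,i_0.S\ \,i_0.T\ \,i_1.T$.
\end{example}

\begin{lemma}
\label{lem:sched}
The $t$-windowed executions of a program $\Prog$ are exactly the sequences
$\sigma_w$ for schedules $w$ with $\Prog_w=\Prog$.
\end{lemma}

Intuitively, a list holds up to $t$ consecutive instructions, and these are
the ones that may be reordered. The proof is in Appendix~A.

\section{Converting to Operational Models Using Violation Automata}
\label{sec:convert}

\subsection{Violation Automata}
Fix a universal axiom $\ax=\forall x_1\cdots\forall x_k\,\phi$. The next
automaton guesses $k$ instructions as they are fetched and writes down what
happens to them.

\begin{definition}[Violation automaton]
\label{def:viol}
The nondeterministic automaton $\N_\ax$ runs $\B$ and keeps a word called the
\emph{record}, which is initially empty. An entry may carry a \emph{mark}
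from $[k]$, which it keeps until it is deleted.
\begin{itemize}
\item On $\fetch(c,o)$, the automaton \emph{may} pick a mark $j$ that does
not yet occur in the record, put it on the new entry, and append $(j,c,o)$ to
the record.
\item On $\sched(c,p,\st)$, if the $p$-th entry of list $c$ has a mark $j$,
the automaton appends $(j,\st)$ to the record.
\end{itemize}
Each mark contributes at most one triple, and at most one pair per stage. The
record thus has length at most $\ell=k(1+|\Stages|)$, so $\N_\ax$ is finite.
A record of length $\ell$ is \emph{full}. It contains one triple
$(j,c_j,o_j)$ for each $j$, and we evaluate atoms on it as follows:
\begin{itemize}
\item $x_a<_r x_b$ holds if $c_a=c_b$ and $(a,c_a,o_a)$ precedes
$(b,c_b,o_b)$;
\item $\mathsf{P}(x_a,x_b,\dots)$ holds if $\mathsf{P}$ holds of
$(o_a,o_b,\dots)$;
\item $\hb(x_a.\st,x_b.\st')$ holds if $(a,\st)$ precedes $(b,\st')$.
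\end{itemize}
A state is accepting if its record is full and makes $\phi$ false.
\end{definition}

\begin{example}
Let $\phi$ be $x_1<_r x_2\Rightarrow\hb(x_1.S,x_2.S)$. In
Example~\ref{ex:run}, putting mark $1$ on $i_0$ and mark $2$ on $i_1$ gives
the record
\[
(1,c,o)\,(2,c,o')\,(2,S)\,(1,S)\,(1,T)\,(2,T).
\]
It is full and makes $\phi$ false, so $\N_\ax$ accepts $w$.
\end{example}

\begin{lemma}
\label{lem:viol}
$\N_\ax$ accepts a schedule $w$ if and only if $\sigma_w$ violates $\ax$.
\end{lemma}

The proof is in Appendix~B.

\subsection{From automata to an operational model}
The control of our model stores the state of $\B$ and, for each axiom, the
set of states that $\N_\ax$ could be in. It accepts when the program is
finished and none of these states reports a violation. This gives the main
result, proved in Appendix~C. It contains Theorem~2 of~\cite{gms} as a
special case.

\begin{theorem}
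\label{thm:main}
Given a universal semantics $\A$ and $t\ge1$, one can construct a
finite-state model $\M$ with history $h=t$ such that, for every program
$\Prog$, $\traces_\M(\Prog)$ is the set of valid $t$-windowed executions of
$\Prog$. This model is sound, and it is $t$-complete if $\A$ is refinable.
\end{theorem}

\textbf{Size.}
All runs of $\N_\ax$ on a word agree on the state of $\B$. They differ only
in the record and in the positions of the marks. Hence the control needs
$O(nt|\Stages|)$ bits for $\B$ and at most
$(\ell+1)!\,((t+1)\,n\,|\Ops|)^k$ bits per axiom. The model of~\cite{gms}
stores a bounded number of instructions and may be much smaller when $\Ops$
is large. We claim a simpler proof and a wider scope, and make no claim of
smaller circuits.

\section{Extensions}
\label{sec:ext}

\subsection{Adding existential quantifiers}
Applying the subset construction once per quantifier handles any quantifier
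prefix, at the price of one exponential each time (Appendix~D).

\begin{theorem}
\label{thm:all}
Theorem~\ref{thm:main} holds for every semantics, universal or not.
\end{theorem}

For instance, the read-values axiom of~\cite[\S VIII]{gms} has prefix
$\forall\exists\forall$. It is refinable because $\hb$ occurs in it only
positively. With addresses and values taken as part of the finite set $\Ops$,
it therefore has a single sound and $t$-complete model for programs of all
lengths.

\subsection{What extensibility provides}
Example~3 of~\cite{gms} argues that bounded history is impossible without
extensibility, which appears to conflict with Theorem~\ref{thm:main}. The
following instance shows what is at issue.

\begin{example}
Take one stage $S$ and the refinable axiom
\begin{align*}
\forall x\,\forall y\,\forall z.\ &\mathsf{Load}(x)\wedge\mathsf{Load}(y)
\wedge\mathsf{Store}(z)\wedge x<_r y\\
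&\Rightarrow\hb(x.S,y.S).
\end{align*}
(The conclusion in~\cite{gms} is $\neg\hb(y.S,x.S)$, which is equivalent on
executions.) The argument of~\cite{gms} is that a machine must decide whether
to reorder two loads before it knows whether a store is coming. But the
machine may reorder them, remember that it did so, and refuse to accept if it
meets a store. Only accepting runs contribute traces, so it remains sound.
\end{example}

That argument therefore applies only to machines that never abandon a run.
The definitions in~\cite{gms} do not require this, and the machine
constructed there also has failing runs. Under the hypotheses of~\cite{gms},
our model can nevertheless meet this stricter requirement (Appendix~E).

\begin{corollary}
\label{cor:nonblock}
If $\A$ is universal and extensible, the model of Theorem~\ref{thm:main} can
be chosen so that, on any program that has a valid execution, every run
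extends to an accepting run.
\end{corollary}

\section{Related Work}
\label{sec:related}

Operational counterparts of individual axiomatic models have been built by
hand, e.g., for x86-TSO~\cite{owens}, C/C++11~\cite{nienhuis} and
ARMv8~\cite{pulte}. The work closest to ours is~\cite{gms}, to which the
problem, the definitions and the original theorem are due. We keep two of its
ideas, and reprove what we need of them. One is the window of $t$
instructions per core with their pending stages (its Lemma~4 and operational
loop). The other is that the body of an axiom depends on finitely much
information about a tuple (its Lemma~3). What we replace is the argument that
the state is finite.

The techniques that replace it are classical. The subset construction is due
to Rabin and Scott~\cite{rabinscott}. Marking positions by variables and
eliminating quantifiers on automata is the method of B\"uchi, Elgot and
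Trakhtenbrot~\cite{buchi,elgot,trakhtenbrot}, and Appendix~D is their
induction written out for schedules. The connection between logic and
automata is named as an inspiration in~\cite{gms}. Our observation is that,
once executions are encoded as schedules, it proves the theorem outright.
Records resemble the trace slices of parametric
monitoring~\cite{rosuchen,qea}, and following a few chosen instructions is in
the spirit of McMillan's case splitting~\cite{mcmillan}.

Bounded behaviours of other concurrent systems have been related to automata
and logic in a similar way, notably message sequence charts with bounded
channels~\cite{henriksen}. For weak memory, Conrado and
Pavlogiannis~\cite{mso} combine monadic second-order logic with bounded
treewidth. Conrado et al.~\cite{robust} decide robustness with automata that
read encodings of executions of bounded pathwidth. These two works concern
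the verification of programs under memory models, rather than the synthesis
of machines from \uspec{} axioms.

\section{Conclusion}
\label{sec:conclusion}

The conversion theorem for \uspec{} follows from two facts. Executions with
bounded reordering are generated by a finite buffer, and a violation of a
universal axiom can be guessed and checked with finite memory. Extensibility
and the bound on skew play no part in this argument, and universality can be
removed by repeating the subset construction. Refinability is used once, to
pass from valid graphs to their linearizations.

\begin{thebibliography}{99}

\bibitem{bradley}
A.~R. Bradley. SAT-based model checking without unrolling. In \emph{VMCAI},
2011.

\bibitem{gms}
A.~Godbole, Y.~A. Manerkar, and S.~A. Seshia. Automated conversion of
axiomatic to operational models: Theory and practice. In \emph{FMCAD}, pages
331--342, 2022. arXiv:2208.06733.

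\bibitem{coatcheck}
D.~Lustig, G.~Sethi, M.~Martonosi, and A.~Bhattacharjee. COATCheck: Verifying
memory ordering at the hardware-OS interface. In \emph{ASPLOS}, 2016.

\bibitem{owens}
S.~Owens, S.~Sarkar, and P.~Sewell. A better x86 memory model: x86-TSO. In
\emph{TPHOLs}, 2009.

\bibitem{nienhuis}
K.~Nienhuis, K.~Memarian, and P.~Sewell. An operational semantics for C/C++11
concurrency. In \emph{OOPSLA}, 2016.

\bibitem{pulte}
C.~Pulte, S.~Flur, W.~Deacon, J.~French, S.~Sarkar, and P.~Sewell.
Simplifying ARM concurrency: Multicopy-atomic axiomatic and operational
models for ARMv8. \emph{Proc. ACM Program. Lang.}, 2(POPL), 2018.

\bibitem{rabinscott}
M.~O. Rabin and D.~Scott. Finite automata and their decision problems.
\emph{IBM J. Res. Dev.}, 3(2):114--125, 1959.

\bibitem{buchi}
J.~R. B\"uchi. Weak second-order arithmetic and finite automata.
\emph{Z. Math. Logik Grundlagen Math.}, 6:66--92, 1960.

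\bibitem{elgot}
C.~C. Elgot. Decision problems of finite automata design and related
arithmetics. \emph{Trans. Amer. Math. Soc.}, 98:21--51, 1961.

\bibitem{trakhtenbrot}
B.~A. Trakhtenbrot. Finite automata and the logic of monadic predicates.
\emph{Dokl. Akad. Nauk SSSR}, 140:326--329, 1961.

\bibitem{rosuchen}
G.~Ro\c{s}u and F.~Chen. Semantics and algorithms for parametric monitoring.
\emph{Log. Methods Comput. Sci.}, 8(1:09), 2012.

\bibitem{qea}
H.~Barringer, Y.~Falcone, K.~Havelund, G.~Reger, and D.~Rydeheard. Quantified
event automata: Towards expressive and efficient runtime monitors. In
\emph{FM}, 2012.

\bibitem{mcmillan}
K.~L. McMillan. Verification of an implementation of Tomasulo's algorithm by
compositional model checking. In \emph{CAV}, 1998.

\bibitem{henriksen}
J.~G. Henriksen, M.~Mukund, K.~Narayan Kumar, and P.~S. Thiagarajan. Regular
collections of message sequence charts. In \emph{MFCS}, LNCS 1893, 2000.

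\bibitem{mso}
G.~K. Conrado and A.~Pavlogiannis. An MSO framework for weak-memory
verification and robustness. arXiv:2606.20134, 2026.

\bibitem{robust}
G.~K. Conrado, S.~Spengler, M.~F. Atig, and A.~Pavlogiannis. A unifying
metatheorem on weak-memory robustness. arXiv:2611.22663, 2026.

\end{thebibliography}

\onecolumn
\appendix

\subsection{Schedules}

\begin{proof}[Proof of Lemma~\ref{lem:sched}]
Let $w$ be a schedule. Every entry starts as $\Stages$ and is deleted when
empty, so each event of $\Prog_w$ is emitted exactly once. Suppose that
$i<_r i'$ and that an event of $i'$ is emitted before an event of $i$. At the
earlier of these moments, $i$ has been fetched and still has a pending stage,
so both instructions own entries of the same list. The owners of a list are
at most $t$ consecutive instructions. Hence $\lambda(i')-\lambda(i)<t$, and
$\sigma_w$ is $t$-windowed.

Conversely, let $\sigma$ be a $t$-windowed execution of $\Prog$. We emit its
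events in order. Let $i.\st$ be the next one, on core $c$. While $i$ is
unfetched, fetch the next instruction of core $c$, first dropping the oldest
entry if list $c$ has $t$ entries. Such a drop is allowed: the owner $i_0$ of
that entry has $\lambda(i)-\lambda(i_0)\ge t$, so all its events precede
$i.\st$ in $\sigma$ and have been emitted. Now $i$ owns an entry containing
$\st$, and a $\sched$ letter emits $i.\st$. After the last event, every
instruction has been fetched and all remaining entries are empty. Dropping
them completes a schedule $w$ with $\Prog_w=\Prog$ and $\sigma_w=\sigma$.
\end{proof}

\subsection{Violation automata}

\begin{proof}[Proof of Lemma~\ref{lem:viol}]
The only choices of $\N_\ax$ are where to put the marks, and marks never
block a move of $\B$. So its runs on $w$ correspond to the partial injective
assignments $s$ of instructions of $\Prog_w$ to $x_1,\dots,x_k$, where
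$s(x_j)$ owns the entry marked $j$. The final record lists the fetches and
the events of the assigned instructions in the order in which they occur. It
is full exactly when $s$ is total. In that case every atom has the same value
on the record as in $\sigma_w$ under $s$: the instructions of a core are
fetched in reference order, predicates depend only on operations, and $\hb$
is the order of emission. Thus some run accepts if and only if some injective
assignment makes $\phi$ false in $\sigma_w$.
\end{proof}

\subsection{Proving Theorem~\ref{thm:main}}

\begin{proof}
Define a deterministic finite automaton $\D$ over $\Sigma$ as follows. Its
state after a word $u$ consists of the state of $\B$ after $u$ and, for each
$\ax\in\A$, the set of states that $\N_\ax$ can reach on $u$. The next state
is computable from this state and the next letter, and $\D$ has no move where
$\B$ has none. A state is accepting if $\B$ is in its initial state and none
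of the sets contains an accepting state. By Lemma~\ref{lem:viol}, $\D$
accepts exactly the schedules $w$ for which $\sigma_w$ is valid.

Let $\M$ have the states, initial state and transitions of $\D$. A transition
on $\fetch(c,o)$ tests that the first instruction of $V(c)$ has operation
$o$, and performs $\mathsf{right}(c)$. A transition on a $\sched$ or $\drop$
letter performs that action. Add an absorbing state $\qf$, entered by
$\mathsf{stay}$ from each accepting state of $\D$ when every $V(c)$ is empty.

Throughout a run, $U(c)$ is the sequence of owners of list $c$. Hence all
these actions are applicable, $|U(c)|\le t$, and $\M$ emits the same events
as the word that it follows. Its traces on $\Prog$ are therefore the
sequences $\sigma_w$ for which $\D$ accepts $w$ and $\Prog_w=\Prog$. By
Lemma~\ref{lem:sched}, these are the valid $t$-windowed executions of
$\Prog$.

Each trace is a valid graph and a linearization of itself, so $\M$ is sound.
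If $\A$ is refinable, every $t$-reordering bounded linearization of a valid
graph is valid and $t$-windowed, so $\M$ is $t$-complete.
\end{proof}

\subsection{Arbitrary quantifiers}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\ax=\mathsf{Q}_1x_1\cdots\mathsf{Q}_kx_k\,\phi$, and put
$\psi_j=\mathsf{Q}_{j+1}x_{j+1}\cdots\mathsf{Q}_kx_k\,\phi$. For a schedule
$w$ and an injective assignment $s$ of instructions of $\Prog_w$ to
$x_1,\dots,x_j$, let $w[s]$ be $w$ with the mark $a$ written on the letter
that fetches $s(x_a)$, for each $a\le j$. For $j=k,\dots,0$ we construct a
complete deterministic finite automaton $\D_j$ such that, for all such $w$
and $s$,
\[
\D_j \text{ accepts } w[s]\iff \sigma_w \text{ satisfies } \psi_j
\text{ under } s.
\]
The automaton $\D_k$ is that of Definition~\ref{def:viol}, except that it
reads the marks from its input and accepts when the record is full and makes
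$\phi$ true. Missing moves lead to a rejecting sink. It is correct by the
comparison of atoms in Appendix~B.

Let $\D_j$ have initial state $q_0$, transition function $\delta$ and
accepting set $F$. The states of $\D_{j-1}$ are pairs $(q,R)$ of a state and
a set of states of $\D_j$, starting from $(q_0,\emptyset)$. On a letter
$\alpha$ it moves to $(\delta(q,\alpha),\,\delta(R,\alpha)\cup X)$. Here
$X=\{\delta(q,\alpha^j)\}$ if $\alpha$ is an unmarked $\fetch$ letter, with
$\alpha^j$ its copy marked $j$, and $X=\emptyset$ otherwise. By induction on
the input, $q$ is the state of $\D_j$ on that input, and $R$ is the set of
states that $\D_j$ reaches when exactly one unmarked $\fetch$ letter is given
the mark $j$. On $w[s]$, these markings are precisely the injective
extensions of $s$ to $x_j$. So we let $(q,R)$ be accepting when
$R\subseteq F$ if $\mathsf{Q}_j=\forall$, and when $R\cap F\ne\emptyset$ if
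$\mathsf{Q}_j=\exists$.

Now $\D_0$ accepts a schedule $w$ exactly when $\sigma_w$ satisfies $\ax$.
Let $\D$ run $\B$ together with the automata $\D_0$ of all axioms, accepting
when $\B$ is in its initial state and they all accept. The last three
paragraphs of Appendix~C then apply unchanged.
\end{proof}

\subsection{Removing dead ends}

\begin{proof}[Proof of Corollary~\ref{cor:nonblock}]
In Appendix~C, delete every transition of $\D$ into a state from which no
accepting state is reachable. The language of $\D$ is unchanged, and hence so
are the traces of $\M$. Let $\Prog$ have a valid execution, and consider a
run on $\Prog$ that has followed a word $u$ and has not entered $\qf$. The
instructions fetched so far form a prefix $\Prog'$ of $\Prog$. Some word $uv$
is accepted by $\D$; if $u$ is empty, the empty schedule will do.

Delete from $v$ all letters that concern instructions fetched in $v$. Their
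entries lie behind those of $\Prog'$, whose positions are thus unaffected.
The result is a schedule $uv'$ with program $\Prog'$. Its execution is valid,
because universal axioms are preserved when instructions are deleted. For the
same reason, each instruction of $\Prog$ has a valid execution on its own.
Take the instructions outside $\Prog'$ one at a time, respecting $<_r$. Fetch
each, emit such an execution of it, and drop it. By extensibility, the
execution is still valid after each instruction is added. We obtain a
schedule that extends $u$, has program $\Prog$, and is accepted by $\D$.
Since $\D$ is deterministic, the given run extends to an accepting one.
\end{proof}

\end{document}
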